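\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=$(\arabic*)$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\umcm}{\underline{mcm}}
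\DeclareMathOperator{\uMF}{\underline{MF}}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\module}{mod}

\begin{document}

\title{Skew Kn\"orrer periodicity for hypersurfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian Artin-Schelter regular algebra and let $f=z+y_1^2+y_2^2$ be a homogeneous central element of a graded double Ore extension $B$ of $A$. Liu, Shen and Wang described the stable category of graded maximal Cohen-Macaulay modules over $B/(f)$ when $A$ is Koszul, $z$ is quadratic, and $B$ is trimmed and noetherian. We describe this category without any of these four hypotheses, by means of an even Clifford algebra of rank four over $A$. The method also gives a periodicity theorem for noetherian twisted tensor products with any number of new variables. In the setting of Liu, Shen and Wang, we show that $B/(f)$ is a noncommutative graded isolated singularity if and only if an explicit discriminant in the Clifford deformation $C_{A^!}(z)$ is invertible.
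\end{abstract}

\maketitle

\section*{Introduction}
We work over an algebraically closed field $\kk$ of characteristic $0$. Modules are right modules unless we say otherwise, and noetherian means noetherian on both sides.

Kn\"orrer \cite{K} proved that replacing the equation $z$ of a hypersurface by $z+y_1^2+y_2^2$ does not change the stable category $\umcm$ of maximal Cohen-Macaulay modules. The degree of $z$ plays no role in his theorem. Noncommutative versions are due to Conner, Kirkman, Moore and Walton \cite{CKMW}, Mori and Ueyama \cite{MU}, and He and Ye \cite{HY}. The most general one, by Chen and Wu \cite{CW}, holds for projective-module factorizations over any ring in which $2$ is invertible. In all these results the two new variables commute with each other and normalize the base ring by one and the same automorphism.

Less is known when the variables are adjoined in other ways. He, Ma and Ye \cite{HMY} treated ordinary tensor products of two quadrics. Liu, Shen and Wang \cite{LSW} treated a double Ore extension $B=A_P[y_1,y_2;\sigma,\delta,\tau]$ in the sense of \cite{ZZ}, where $P=\{p_{12},p_{11}\}$. Their Theorems 0.1 and 0.2 describe $\umcm B/(z+y_1^2+y_2^2)$ by a twisted matrix algebra or a twisted direct product of the Clifford deformation $C_{A^!}(z)$. They assume that $A$ is Koszul, that $\deg z=2$, that $B$ is \emph{trimmed} ($\delta=0$ and $\tau=0$), and that $B$ is noetherian. The values $p_{11}=\pm2\sqrt{-1}$ are left out.

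The first two assumptions are built into their method, which passes to the Koszul dual of $B$ over $\kk$. We dualize only the new variables and keep $A$ as a ring of coefficients. This removes all of the restrictions above.

\begin{theorem}\label{A}
(Theorem \ref{thm:double} and Proposition \ref{prop:iso})
Let $A$ be a noetherian Artin-Schelter regular algebra of dimension $d$, and let $B=A_P[y_1,y_2;\sigma,\delta,\tau]$ be a graded double Ore extension with $\deg y_1=\deg y_2=m\geq1$. Let $z\in A_{2m}$ and suppose that $f=z+y_1^2+y_2^2$ is central in $B$. Then
\begin{enumerate}
\item $B$ is noetherian;
\item there are explicit graded algebras $A\subseteq\Sigma'\subseteq\Sigma$, free over $A$ of ranks $2$ and $4$ on both sides, and an equivalence of triangulated categories
$$\umcm B/(f)\cong\Db(\gr\Sigma)/\mathcal I,$$
where $\mathcal I$ is the thick subcategory generated by the modules induced from $\Sigma'$;
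\item if $p_{11}\neq\pm2\sqrt{-1}$, then $\Sigma$ is Gorenstein of injective dimension $d$ and
$$\umcm B/(f)\cong\umcm\Sigma.$$
In this case $B/(f)$ is a noncommutative graded isolated singularity if and only if $\Sigma$ is.
\end{enumerate}
\end{theorem}

An element $z$ of odd degree is covered by doubling the grading of $A$. Part (1) settles a special case of \cite[Question 4.12]{ZZ}, which asks whether double Ore extensions of noetherian algebras are noetherian. The equivalences come from Theorem \ref{thm:general}, in which $A$ is any noetherian algebra of finite global dimension, graded or not, and the number of new variables is arbitrary. For twisted tensor products that theorem gives a periodicity in which all the new variables disappear.

\begin{theorem}\label{B}
(Theorem \ref{thm:period})
Let $B$ be a noetherian twisted tensor product of a noetherian Artin-Schelter regular algebra $A$ and a noetherian Koszul Artin-Schelter regular algebra $J$, whose generators are given degree $m\geq1$. Let $z\in A_{2m}$, let $h\in J$ be a regular quadratic element, and suppose that $z+h$ is central in $B$. If $C_{J^!}(h)$ is a full matrix algebra, then
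$$\umcm B/(z+h)\cong\uMF(\Lambda,z),$$
where $\Lambda$ is a noetherian Artin-Schelter regular algebra with an additional $\Z_2$-grading, having the same dimension and Hilbert series as $A$.
\end{theorem}

Here $\uMF$ is the homotopy category of matrix factorizations compatible with both gradings. The last hypothesis holds for $J=\kk[y_1,\dots,y_{2s}]$ and $h=\sum y_i^2$. When $s=1$ the noetherian hypothesis on $B$ is automatic; we do not know whether it is for larger $s$. For an untwisted tensor product one has $\Lambda\cong A$, which gives a counterpart in arbitrary degree of the periodicity in \cite{HMY}.

Liu, Shen and Wang also asked when $B/(f)$ inherits from $A/(z)$ the property of being an isolated singularity, and showed by an example with $p_{12}=-1$ that it need not. We give a complete criterion. Put $E=C_{A^!}(z)$ and $\Delta=p_{11}^2/4-p_{12}$. The map $\sigma$ induces an automorphism $g$ and a skew derivation $\theta$ of the Frobenius algebra $E$, and $E$ has an Euler element $\omega$; see \eqref{eq:gtheta} and \eqref{eq:euler}.

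\begin{theorem}\label{C}
(Theorems \ref{thm:criterion} and \ref{thm:radical})
In Theorem \ref{A}, suppose that $A$ is Koszul, $m=1$, $z$ is regular and $B$ is trimmed.
\begin{enumerate}
\item $A/(z)$ is a noncommutative graded isolated singularity if and only if $\omega$ is invertible in $E$, and $B/(f)$ is one if and only if
$$\theta(\omega)^2+4\Delta\,\omega\,g(\omega)$$
is invertible in $E$.
\item If one of these two algebras is a noncommutative graded isolated singularity, then the category $\umcm$ of the other is a finite product of categories of the forms $\Db(\module\kk)$ and $\Db(\module N_r)$. Here $N_r$ is the path algebra of an oriented $r$-cycle modulo the paths of length two.
\end{enumerate}
\end{theorem}

We deduce that the property passes in neither direction between $A/(z)$ and $B/(f)$, even when $y_1$ and $y_2$ commute. We also find an isolated singularity with $p_{11}=2\sqrt{-1}$, contrary to Proposition 5.1 of the arXiv version of \cite{LSW}.

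Several ideas in the proofs have earlier sources. Theorem \ref{thm:BEH} is a version over a noncommutative base of results of Buchweitz, Eisenbud and Herzog \cite{BEH}, Smith and Van den Bergh \cite{SV}, and He and Ye \cite{HY}. Over a field, the functor from Clifford modules to factorizations is also studied by Goetz \cite{G}. The commutative model for Theorem \ref{thm:general} is Kuznetsov's theorem on quadric fibrations \cite{Ku}. Dualizing a Rees ring over its base is a device from Positselski's nonhomogeneous Koszul duality \cite{Po}.

Section 1 collects facts on singularity categories and on Koszul algebras over a ring. Section 2 introduces relative Clifford algebras, and Section 3 applies them to filtered algebras. Section 4 contains the periodicity theorems, and Section 5 deals with isolated singularities.

\section{Preliminaries}

In Sections 1--3, $A$ is any noetherian algebra of finite global dimension. An unadorned $\otimes$ means $\otimes_A$, and \emph{finite} modules are finitely generated ones. Algebras are graded by an abelian group $G$, possibly trivial, and this grading is called the \emph{degree}. Some algebras carry a further $\Z$-grading, called the \emph{weight}, with shift $\la1\ra$. We write $\gr T$ for the category of finite modules carrying the same gradings as $T$.

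A noetherian algebra $T$ is \emph{Gorenstein} if it has finite graded injective dimension on both sides. A module $X\in\gr T$ is then \emph{maximal Cohen-Macaulay} if $\uExt_T^i(X,T)=0$ for $i>0$. Let $\Dsg(T)$ be the quotient of $\Db(\gr T)$ by the perfect complexes. We use the graded form of Buchweitz's theorem.

\begin{theorem}\cite{Bu}\label{thm:Bu}
Let $T$ be Gorenstein. The natural functor $\umcm T\to\Dsg(T)$ is an equivalence. If $P_\bullet$ is an acyclic complex of finite projective modules and $X$ is the cokernel of $P_1\to P_0$, then
$$\Hom_{\Dsg(T)}(X,Y[i])\cong\mathrm H^i\Hom_{\gr T}(P_\bullet,Y)\qquad(Y\in\gr T,\ i\in\Z).$$
\end{theorem}

Three more standard facts will be used.
\begin{enumerate}[label=(F\arabic*)]
\item Let $R$ be noetherian of finite graded global dimension and let $f$ be homogeneous, central and regular. By Rees' lemma $R/(f)$ is Gorenstein, and its maximal Cohen-Macaulay modules have projective dimension at most $1$ over $R$.
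\item Let $R$ have non-negative weights and let $x$ be central of positive weight. If $R/(x)$ is noetherian, so is $R$. Indeed, the $x$-adic filtration is finite in each weight, and its associated graded ring is a quotient of a polynomial ring over $R/(x)$.
\item If $X$ is a finite dimensional strongly $\Z_2$-graded algebra, then $\rad X=(\rad X_\ev)X=X(\rad X_\ev)$; see \cite[Section 4]{CM}.
\end{enumerate}

\begin{definition}
A \emph{Koszul extension} of $A$ is a noetherian algebra $R=\bigoplus_{i\geq0}R_i$, graded by weight, with $R_0=A$ and the following properties. All $R_i$ and all $\Tor_p^R(A,A)$ are finite projective over $A$ on both sides. Moreover $\Tor_p^R(A,A)$ is concentrated in weight $p$ and vanishes for $p\gg0$.
\end{definition}

For an $A$-bimodule $X$ which is finite projective on the left, let $X^\vee$ be the bimodule of left $A$-linear maps $X\to A$. Thus $\la x,a\xi b\ra=\la xa,\xi\ra b$. We identify $(X\otimes Y)^\vee$ with $Y^\vee\otimes X^\vee$ by
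$$\la x\otimes y,\eta\otimes\xi\ra=\la x\la y,\eta\ra,\xi\ra.$$
For a Koszul extension $R$ put $U=R_1$, $K_0=A$ and $K_1=U$. For $p\geq2$, let $K_p\subseteq U^{\otimes p}$ be the common kernel of the maps which multiply two adjacent factors. Write $\mathsf T_A$ for the tensor algebra over $A$.

\begin{lemma}\label{lem:Koszul}
\begin{enumerate}
\item $K_p\cong\Tor_p^R(A,A)$, and the Koszul complexes $K_\bullet\otimes R$ and $R\otimes K_\bullet$ are resolutions of $A$. In particular $R_2^\vee\subseteq U^\vee\otimes U^\vee$.
\item $R$ has finite graded global dimension, and each projective object of $\gr R$ has the form $V\otimes R$.
\item The component of length $p$ of $R^!=\mathsf T_A(U^\vee)/(R_2^\vee)$ is identified with $K_p^\vee$ by the pairing.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $K_{p-1}\otimes R\to\cdots\to R\to A\to0$ is the beginning of a projective resolution, and let $\Omega$ be the kernel at its left end. Then $\Omega$ lives in weights $\geq p$, so $\Omega\otimes_RA=\Tor_p^R(A,A)$. Also $\Omega_p=K_p$, because $U$ and $R_2$ are flat. Hence $K_p\cong\Tor_p^R(A,A)$, and $K_p$ generates $\Omega$ by Nakayama's lemma. This gives the induction step. The other side is symmetric.

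(2) Let $Y$ be a projective object of $\gr R$, or a sufficiently high syzygy of any object. By (1) and the finiteness of the global dimension of $A$, we have $\Tor_{>0}^R(Y,A)=0$ and $V=Y\otimes_RA$ is projective over $A$. A section $V\to Y$ induces a map $V\otimes R\to Y$, which is bijective by Nakayama's lemma. The number of syzygies needed is uniformly bounded, and the same argument applies on the left.

(3) For $p>0$, the weight $p$ part of $K_\bullet\otimes R$ is a bounded exact complex of projective left $A$-modules. Its dual gives an exact sequence $R_2^\vee\otimes K_{p-2}^\vee\to U^\vee\otimes K_{p-1}^\vee\to K_p^\vee\to0$. Now use induction on $p$.
\end{proof}

\section{Relative Clifford algebras}

Let $R$ be a Koszul extension of $A$. A homogeneous element $f\in R_2$ is called \emph{admissible} if it is central and regular and $T=R/(f)$ is projective as a left $A$-module. We fix such an element.

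\subsection{Clifford algebras and factorizations}

\begin{definition}
The \emph{Clifford algebra of $f$ over $A$} is
$$C=C(R,f)=\mathsf T_A(U^\vee)/(\rho-\la f,\rho\ra:\rho\in R_2^\vee).$$
\end{definition}

For $A=\kk$ this is the opposite of the Clifford deformation $C_{R^!}(f)$ of \cite{HY}. To grade $C$, let $G'=(G\oplus\Z\mu)/(2\mu-\deg f)$, and place a functional of degree $\gamma$ on $U$ in degree $\gamma+\mu$. The relations are then homogeneous. The class of the degree of $x$ in $G'/G=\{\ev,\od\}$ is its \emph{parity} $|x|$. If $G$ is trivial, this is just a $\Z_2$-grading.

Let $C_{\leq p}$ be the image of the tensors of length at most $p$. The associated graded algebra of $C$ is a quotient of $R^!$, so $C$ is a finite right $A$-module.

A \emph{factorization} is a pair $(Q,\partial)$ of the following kind. Here $Q=V\otimes R$ for a finite $A$-module $V$ graded by $G'$ and by weight, and $\partial$ is an $R$-linear endomorphism of degree $\mu$ and weight $1$ with $\partial^2=f$. We do not require $V$ to be projective. The factorization is \emph{linear} if $V$ has weight $0$. Since $T$ is left projective, $f$ and hence $\partial$ are injective on $Q$. Therefore
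$$\Cok Q=Q_\ev/\partial Q_\od\in\gr T$$
is an exact functor of $Q$.

Choose dual bases $u_i\in U$ and $\xi_i\in U^\vee$, so that $u=\sum_i\la u,\xi_i\ra u_i$ for all $u$.

\begin{lemma}\label{lem:linear}
The formula $\partial(n\otimes r)=\sum_in\xi_i\otimes u_ir$ identifies $\gr C$ with the category of linear factorizations $N\otimes R$.
\end{lemma}
\begin{proof}
We have $\Hom_A(N,N\otimes U)=\Hom_A(N\otimes U^\vee,N)$. So the formula matches the endomorphisms $\partial$ with the actions of $\mathsf T_A(U^\vee)$ on $N$. The element
\begin{equation}\label{eq:square}
\partial^2(n)=\sum_{i,j}n\xi_i\xi_j\otimes u_ju_i\in N\otimes R_2=\Hom_A(R_2^\vee,N)
\end{equation}
sends $\rho$ to $n\rho$, while $n\otimes f$ sends $\rho$ to $n\la f,\rho\ra$.
\end{proof}

\begin{lemma}\label{lem:PBW}
The natural map $K_p^\vee\to C_{\leq p}/C_{\leq p-1}$ is bijective. Hence $C\cong\bigoplus_pK_p^\vee$ is a finite projective right $A$-module.
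\end{lemma}
\begin{proof}
We may take $G$ trivial. We use higher homotopies as in \cite[Theorem 7.1]{E}. Let $s_0$ be the differential of the resolution $K_\bullet\otimes R$. There are $R$-linear maps $s_j:K_p\otimes R\to K_{p+2j-1}\otimes R$ of weight $2j$ such that
$$s_0s_1+s_1s_0=f,\qquad\sum_{i+j=k}s_is_j=0\quad(k\geq2).$$
Indeed, $s_1$ exists because $f$ kills $A$. If $s_1,\dots,s_{k-1}$ have been found, then $\sum_{0<i<k}s_is_{k-i}$ commutes with $s_0$ and raises homological degree. It is therefore null-homotopic, which gives $s_k$.

Comparing weights, we get $s_j(K_p)\subseteq K_{p+2j-1}\otimes U$. By Lemma \ref{lem:linear}, $\partial=\sum_js_j$ makes $\bigoplus_pK_p$ a $C$-module. An element of $U^\vee$ acts by contraction $K_p\to K_{p-1}$ of the last factor, plus terms which raise $p$. Thus for $x\in(U^\vee)^{\otimes p}$ the component $K_p\to K_0$ of the action of $x$ is $\la-,x\ra$. For an element of $C_{\leq p-1}$ this component is zero. So if the image of $x$ lies in $C_{\leq p-1}$, then $x=0$ in $K_p^\vee$.
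\end{proof}

\subsection{The derived category of a Clifford algebra}
For $N\in\gr C$ put $\Phi(N)=\Cok(N\otimes R)$.

\begin{theorem}\label{thm:BEH}
The exact functor $\Phi$ induces an equivalence $\Db(\gr C)\to\Dsg(T)$.
\end{theorem}
\begin{proof}
\emph{Full faithfulness.} Let $\mathcal E$ be the class of objects of $\gr C$ which are projective over $A$. By Lemma \ref{lem:PBW} it contains the free modules, is closed under syzygies, and contains a high syzygy of every object. So it suffices to show that
\begin{equation}\label{eq:ff}
\Ext^i_{\gr C}(N,N')\longrightarrow\Hom_{\Dsg(T)}(\Phi N,\Phi N'[i])
\end{equation}
is bijective for $N,N'\in\mathcal E$ and $i\in\Z$.

Modulo $f$, the map $\partial$ gives an acyclic complex of projective $T$-modules. Up to degree shifts its terms are $N_{\bar i}\otimes T\la-i\ra$. By Theorem \ref{thm:Bu}, for $X\in\gr T$ the groups $\Hom_{\Dsg(T)}(\Phi N,X[i])$ are the cohomology of the following complex. Its $i$-th term consists of the $A$-linear maps $\phi:N\to X_i$ of degree $i\mu$, and its differential is
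$$(d\phi)(n)=\sum_j\phi(n\xi_j)u_j.$$

For $X=\Phi N'$ the terms with $i<0$ vanish. So the target of \eqref{eq:ff} is zero for $i<0$, and is $\Hom_{\gr T}(\Phi N,\Phi N')$ for $i=0$. A map $\Phi N\to\Phi N'$ is given by its weight zero part $\alpha_\ev:N_\ev\to N'_\ev$. There is a unique $\alpha_\od:N_\od\to N'_\od$ with $\partial\alpha_\od=\alpha_\ev\partial$. Then $\partial\alpha_\od\partial=f\alpha_\ev=\partial\partial\alpha_\ev$, so $\alpha_\od\partial=\partial\alpha_\ev$. By Lemma \ref{lem:linear}, \eqref{eq:ff} is bijective for $i=0$.

Next take the direct sum of the above complexes as $N$ runs over all shifts of $C$. We obtain a complex $\mathcal H(X)$ with $\mathcal H(X)^i=\Hom_A(C,X_i)$, the space of all $A$-linear maps. Let $\mathcal F^q$ be the subcomplex whose $i$-th term consists of the maps vanishing on $C_{\leq q-i-1}$. This filtration is finite on each term. By Lemma \ref{lem:PBW}, $\mathcal F^q/\mathcal F^{q+1}$ has terms
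$$\Hom_A(K_{q-i}^\vee,X_i)=X_i\otimes K_{q-i},$$
and its differential multiplies the first factor of $K_{q-i}$ into $X$. By Lemma \ref{lem:Koszul}(1), its $i$-th cohomology is $\Tor^R_{q-i}(X,A)_q$. Hence
\begin{equation}\label{eq:vanish}
\begin{gathered}
\text{if $\Tor_p^R(X,A)$ is concentrated in weight $p$ for all $p$,}\\
\text{then $\mathrm H^i\mathcal H(X)=0$ for $i\neq0$.}
\end{gathered}
\end{equation}
This applies to $X=\Phi N'$, which has the projective resolution $N'_\od\otimes R\la-1\ra\to N'_\ev\otimes R$. Thus both sides of \eqref{eq:ff} vanish when $N$ is free and $i>0$. Dimension shifting in $N$ now proves bijectivity for all $i$.

\emph{Density.} The essential image $\mathcal T$ is a triangulated subcategory. For every finite $A$-module $V$ the module $V\otimes T$ is perfect, since $A$ has finite global dimension and $T$ is left flat. The kernel of $N_\ev\otimes T\to\Phi N$ is
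$$\partial(N_\od\otimes R)/f(N_\ev\otimes R)\cong\Phi(N(-\mu))\la-1\ra.$$
It follows that $\mathcal T$ contains $\Phi(N)\la j\ra$ for all $N$ and $j$.

Let $X$ be a maximal Cohen-Macaulay $T$-module. By (F1) and Lemma \ref{lem:Koszul}(2), $X=\Cok Q$ for a factorization $Q=V\otimes R$: take a projective resolution of length one over $R$, together with a null-homotopy of $f$. Let $V^j$ be the weight $j$ part of $V$. Write $\partial=\sum_{k\geq0}\partial_k$, where $\partial_k$ is $R$-linear and $\partial_kV^j\subseteq V^{j+1-k}\otimes R_k$. From $\partial^2=f$ we get
$$\partial_0^2=0,\qquad\partial_0\partial_1+\partial_1\partial_0=0.$$
Let $Y^j\subseteq Z^j\subseteq V^j$ be the boundaries and cycles of $(V,\partial_0)$. As $U$ is flat, $\partial_1Y^j\subseteq Y^j\otimes U$ and $\partial_1Z^j\subseteq Z^j\otimes U$. So
$$\cdots\subseteq(V^{<j}\oplus Y^j)\otimes R\subseteq(V^{<j}\oplus Z^j)\otimes R\subseteq(V^{<j+1}\oplus Y^{j+1})\otimes R\subseteq\cdots$$
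is a finite filtration of $Q$ by factorizations. It has two kinds of subquotients.

The first is $(Z^j/Y^j)\otimes R$. This is a weight shift of a linear factorization, so its cokernel lies in $\mathcal T$. The second is $(V'\oplus Y^{j+1})\otimes R$ with $V'=V^j/Z^j$. Since $\partial_0:V'\to Y^{j+1}$ is bijective, it is the direct sum of $V'\otimes R$ and $\partial(V'\otimes R)$. Its cokernel is therefore $V'_\ev\otimes T$, which is perfect. As $\Cok$ is exact, $X\in\mathcal T$.
\end{proof}

\section{Filtered extensions}

Let $B$ be an algebra with an exhaustive filtration $A=F_0\subseteq F_1\subseteq\cdots$ by $G$-graded subspaces. Assume that its associated graded algebra $\bar B$ is a Koszul extension of $A$. Let $f\in F_2$ be a homogeneous central element whose symbol $h\in\bar B_2$ is admissible. Put
$$S=B/(f),\qquad R=\bigoplus_iF_it^i,\qquad T=R/(ft^2),\qquad\bar T=\bar B/(h).$$
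Then $R/(t)=\bar B$, $T/(t)=\bar T$ and $T[t^{-1}]=S[t^{\pm1}]$. We write $M=\bar B_1$, and $\bar K_p$ for the Koszul bimodules of $\bar B$.

\begin{lemma}\label{lem:Rees}
$R$ is a Koszul extension of $A$, and $K_p\cong\bar K_p\oplus\bar K_{p-1}$ as left $A$-modules. The element $ft^2$ is admissible, and $t$ is regular in $T$.
\end{lemma}
\begin{proof}
$R$ is noetherian by (F2), and each $R_i\cong F_i$ is finite projective on both sides. The complex $A\otimes_R^{\mathbf L}\bar B$ has homology $A$ in degree $0$ and $A\la-1\ra$ in degree $1$. Applying $-\otimes^{\mathbf L}_{\bar B}A$ gives exact sequences of bimodules
$$\bar K_{p+1}\to\bar K_{p-1}\la-1\ra\to\Tor_p^R(A,A)\to\bar K_p\to\bar K_{p-2}\la-1\ra.$$
The outer maps vanish for reasons of weight, and the first assertion follows.

Since $h$ is regular, so are $f$ and $ft^2$. If $xt=yft^2$ in $R$, regularity of $h$ gives $y\in tR$, so $x\in(ft^2)$. Thus $t$ is regular in $T$. The exact sequences $0\to T_{i-1}\to T_i\to\bar T_i\to0$ now show that $T$ is left projective.
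\end{proof}

As $R[t^{-1}]=B[t^{\pm1}]$, the algebra $B$ is noetherian of finite graded global dimension. So $S$ is Gorenstein. Define
$$C=C(R,ft^2),\qquad D=C(\bar B,h).$$
The inclusions $M^\vee\subseteq U^\vee$ and $\bar B_2^\vee\subseteq R_2^\vee$ induce a homomorphism $D\to C$. The sequence $0\to At\to U\to M\to0$ splits on the left. So we can choose homogeneous dual bases of $U$ with $u_0=t$, $\la t,\xi_0\ra=1$ and $\xi_i\in M^\vee$ for $i>0$.

\begin{lemma}\label{lem:CD}
The map $D\to C$ is injective and $C=D\oplus\xi_0D=D\oplus D\xi_0$. Moreover $\xi_0^2\in D$, and $\xi_0x-(-1)^{|x|}x\xi_0\in D$ for homogeneous $x\in D$.
\end{lemma}
\begin{proof}
Let $D'$ be the image of $D$. We have $U^\vee=M^\vee\oplus\xi_0A$, and $a\xi_0-\xi_0a\in M^\vee$ for $a\in A$. Since $Ut$ is a direct summand of the left module $R_2$, for each $\xi\in U^\vee$ there is $\rho\in R_2^\vee$ with $\la ut,\rho\ra=\la u,\xi\ra$ for all $u$.

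If $\xi\in M^\vee$, then $\rho-\xi_0\otimes\xi-\xi\otimes\xi_0$ vanishes on $U\otimes t+t\otimes U$, so it lies in $M^\vee\otimes M^\vee$. If $\xi=\xi_0$, the same holds for $\rho-\xi_0\otimes\xi_0$. Hence $\xi_0\xi+\xi\xi_0\in D'$ for $\xi\in M^\vee$, and $\xi_0^2\in D'$. By the Leibniz rule, $\xi_0x-(-1)^{|x|}x\xi_0\in D'$ for homogeneous $x\in D'$.

Therefore the map $D\oplus D\to C$, $(x,x')\mapsto x+\xi_0x'$, is surjective. By Lemmas \ref{lem:PBW} and \ref{lem:Rees}, its source and target are isomorphic as ungraded right $A$-modules. A surjective endomorphism of a noetherian module is bijective, so $C=D\oplus\xi_0D$. The other decomposition follows from the commutation rule.
\end{proof}

Let $\mathcal I\subseteq\Db(\gr C)$ be the thick subcategory generated by the modules $N\otimes_DC$ with $N\in\gr D$.

\begin{theorem}\label{thm:general}
The functor $N\mapsto\Phi(N)/(t-1)\Phi(N)$ induces an equivalence of triangulated categories
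$$\Db(\gr C)/\mathcal I\cong\Dsg(S)\cong\umcm S.$$
If $D$ has finite graded global dimension, the left-hand side is $\Dsg(C)$.
\end{theorem}
\begin{proof}
Setting $t=1$ identifies $\gr S$ with the Serre quotient of $\gr T$ by the modules killed by a power of $t$. The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem 3.2]{Mi}. Hence $\Dsg(S)\cong\Dsg(T)/\mathcal N$, where $\mathcal N$ is the thick subcategory generated by $\gr\bar T$.

Let $\bar\Phi:\gr D\to\gr\bar T$ be the functor of Theorem \ref{thm:BEH} for $(\bar B,h)$. Perfect complexes over $\bar T$ are perfect over $T$, so that theorem shows that $\mathcal N$ is generated by the modules $\bar\Phi(N)$. It remains to show that the equivalence $\Phi$ carries $\mathcal I$ onto $\mathcal N$.

Let $N\in\gr D$. Put $N'=N\otimes_DC=N\oplus N\xi_0$ and $N''=N'/N$. By Lemma \ref{lem:CD}, the map $n\mapsto(-1)^{|n|}n\xi_0$ identifies the $D$-module $N''$ with $N(-\mu)$. We claim that there is an exact sequence
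\begin{equation}\label{eq:ind}
0\to N_\ev\otimes T\to\Phi(N')\to\bar\Phi(N'')\to0.
\end{equation}
The map $\beta:N\otimes R\to N''\otimes R$ induced by $\partial$ is $n\otimes r\mapsto n\xi_0\otimes tr$. It is injective because $\bar B$ is left flat, and its image is $N''\otimes tR$. It follows that the cokernel of $N_\ev\otimes T\to\Phi(N')$ is $\bar\Phi(N'')$.

For injectivity, suppose that $x\in N_\ev\otimes R$ equals $\partial y$ with $y\in N'_\od\otimes R$. The class of $yt$ lies in the image of $\beta$, so $yt=\partial x'+y'$ with $x',y'\in N\otimes R$. Applying $\partial$ gives $xt=x'ft^2+\partial y'$. Thus $\beta(y')=0$, so $y'=0$ and $xt$ is zero in $N_\ev\otimes T$. Since $t$ is regular in $T$ and $\bar T$ is left flat, $x$ is zero there as well.

This proves \eqref{eq:ind}. Its first term is perfect, so $\Phi(N\otimes_DC)\cong\bar\Phi(N(-\mu))$ in $\Dsg(T)$, as required. Finally, $-\otimes_DC$ is exact. So if $D$ has finite graded global dimension, $\mathcal I$ consists of the perfect complexes.
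\end{proof}

\begin{remark}
A normal element can be reduced to a central one. Suppose that $fb=\nu(b)f$ for an automorphism $\nu$, that $h$ is regular, and that $\bar B/(h)$ is left projective. Then $\nu(F_i)=F_i$, and $s^{-1}f$ is central in $B'=B[s^{\pm1};\nu]$. By flat base change, $(B',s^{-1}f)$ satisfies our hypotheses over $A[s^{\pm1};\nu]$. Grading by $G\times\Z$ with $\deg s=(0,1)$, we have $\gr B'/(s^{-1}f)\cong\gr B/(f)$. So Theorem \ref{thm:general} also describes $\umcm B/(f)$.
\end{remark}

\section{Skew Kn\"orrer periodicity in arbitrary degree}

Except in Proposition \ref{prop:noeth}, we now take $G=\Z$ and let $A$ be a noetherian Artin-Schelter regular algebra of dimension $d$. This means that $A$ is connected graded of global dimension $d$, and that $\dim\uExt_A^i(\kk,A)$ is $1$ for $i=d$ and $0$ otherwise, on both sides. We do not assume that $A$ is generated in degree $1$.

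\subsection{Twisted tensor products}
Let $J$ be a noetherian Koszul Artin-Schelter regular algebra of dimension $n$. We use its Koszul grading as the weight and give $W=J_1$ degree $m\geq1$. A \emph{twisted tensor product} of $A$ and $J$ is an algebra $\bar B$, graded by degree and weight, which contains $A=\bar B_0$ and $J$ as graded subalgebras and for which the multiplication maps
$$A\otimes_\kk J_i\to\bar B_i\leftarrow J_i\otimes_\kk A$$
are bijective. Assume that $\bar B$ is noetherian.

Let $K_p^J\subseteq W^{\otimes_\kk p}$ be the Koszul spaces of $J$. Extension of scalars on either side gives $\bar K_p=A\otimes_\kk K_p^J=K_p^J\otimes_\kk A$. The complex $K_\bullet^J\otimes_\kk\bar B$ resolves $\kk\otimes_J\bar B=A$. So $\bar B$ is a Koszul extension of $A$.

Let $B$ be a filtered algebra with associated graded algebra $\bar B$. Let $f\in F_2$ be central of degree $2m$, and suppose that its symbol $h$ is a regular element of $J$ of weight $2$. Then $h$ is admissible, because $\bar B/(h)=A\otimes_\kk J/(h)$. Thus Section 3 applies. We identify $G'$ with $\Z\times\Z_2$ by $\mu=(m,\od)$. Then $W^*\subseteq M^\vee$ has degree $(0,\od)$ and $\xi_0$ has degree $(m,\od)$. Put
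$$H=C(J,h)=C_{J^!}(h)^{\mathrm{op}},\qquad\Sigma'=D_\ev,\qquad\Sigma=C_\ev.$$
The inclusion $W^*\subseteq M^\vee$ induces a homomorphism $H\to D$.

\begin{lemma}\label{lem:D}
The multiplication maps $H\otimes_\kk A\to D\leftarrow A\otimes_\kk H$ are bijective. If $H$ is semisimple, then $D$ has graded global dimension $d$ on both sides.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:PBW} it suffices to show that a basis of $(K_p^J)^*$ is a basis of $\bar K_p^\vee$ on each side. On the right this follows from $\bar K_p=A\otimes_\kk K_p^J$.

For the left side, recall that $J^!$ is Frobenius with socle in length $n$ \cite{Sm}. Let $\kappa=\sum\kappa'\otimes\kappa''\in K^J_{n-p}\otimes_\kk K_p^J$ span $K_n^J$. It is a basis of $\bar K_n$ on both sides, so $\kappa a=\alpha(a)\kappa$ for an automorphism $\alpha$ of $A$. The map
$$\iota:\bar K_p^\vee\to\bar K_{n-p},\qquad x\mapsto\sum\kappa'\la\kappa'',x\ra$$
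satisfies $\iota(axb)=\alpha(a)\iota(x)b$. By the Frobenius property it maps $(K_p^J)^*$ bijectively onto $K^J_{n-p}$. Being right $A$-linear, $\iota$ is bijective. The claim now follows from $\bar K_{n-p}=A\otimes_\kk K^J_{n-p}$.

Consequently $D$ is noetherian and locally finite, and $\kk\otimes D=D/D_{>0}=H$. Tensoring the minimal resolution of $\kk_A$ with $D$ gives a minimal resolution of $H$ of length $d$. If $H$ is semisimple, this length is the graded global dimension. The same holds on the left.
\end{proof}

\begin{theorem}\label{thm:twisted}
The algebra $\Sigma$ is free of rank $\dim J^!$ over $A$ on both sides.
\begin{enumerate}
\item $\umcm B/(f)$ is equivalent to the quotient of $\Db(\gr\Sigma)$ by the thick subcategory generated by the modules induced from $\Sigma'$.
\item If $H$ is semisimple, then $C$ and $\Sigma$ are Gorenstein of injective dimension $d$, and
$$\umcm B/(f)\cong\umcm C\cong\umcm\Sigma.$$
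An object of $\gr C$ is then maximal Cohen-Macaulay if and only if it is projective over $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:CD}, $\Sigma=D_\ev\oplus\xi_0D_\od=D_\ev\oplus D_\od\xi_0$. So Lemma \ref{lem:D} gives the rank. Choosing $\rho\in J_2^*$ with $\la h,\rho\ra=1$, we see that $1\in W^*W^*$. Hence $H$, $D$ and $C$ are strongly graded by parity. Taking even parts gives equivalences $\gr C\cong\gr\Sigma$ and $\gr D\cong\gr\Sigma'$ which are compatible with induction. Now (1) follows from Theorem \ref{thm:general}.

For (2), define $\pi:C\to D$ by $\pi(x+\xi_0x')=x'$. For $c=x+\xi_0x'$ with $x$ homogeneous, we have $\pi(c)=x'$ and $\pi(c\xi_0)=\pm x+\pi(\xi_0x'\xi_0)$. These formulas are triangular. So $c\mapsto\pi(c\,\cdot)$ is an isomorphism of right $C$-modules from a shift of $C$ to $\Hom_D(C,D)$. Therefore $\uExt_C^i(N,C)\cong\uExt_D^i(N,D)$ up to a shift, and likewise on the left. The assertions follow from Lemma \ref{lem:D} and Theorems \ref{thm:general} and \ref{thm:Bu}.
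\end{proof}

Let $\Lambda$ be a $\Z\times\Z_2$-graded algebra with a central element $z$ of degree $(2m,\ev)$. We write $\uMF(\Lambda,z)$ for the homotopy category of pairs $(N,\phi)$, where $N\in\gr\Lambda$ is projective and $\phi$ is an endomorphism of degree $(m,\od)$ with $\phi^2=z$. If $\Lambda=A$ is purely even and $z$ is regular, this is the usual category of matrix factorizations, which is equivalent to $\umcm A/(z)$ \cite{E,CCKM}.

\begin{theorem}\label{thm:period}
Suppose that $B=\bar B$ and $f=z+h$ with $z\in A_{2m}$.
\begin{enumerate}
\item If $H$ is semisimple, then $\umcm B/(f)\cong\uMF(D,z)$.
\item Suppose that $H$ is a full matrix algebra, and let $\Lambda$ be its centralizer in $D$. Then $\Lambda$ is a noetherian Artin-Schelter regular algebra of dimension $d$ with the Hilbert series of $A$, and
$$\umcm B/(f)\cong\uMF(\Lambda,z).$$
\item If in addition $H_\ev$ commutes with $A$ in $D$, then $\Lambda$ is purely even and isomorphic to $A$, by an isomorphism preserving $z$.
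\end{enumerate}
\end{theorem}
\begin{proof}
(1) Comparing weights shows that $z$ is central in $B$, hence also in $D$. Here $R\cong B[t]$, and $ft^2$ corresponds to $zt^2+h$. By \eqref{eq:square}, we have $\xi_0^2=z$ and $\xi_0x=(-1)^{|x|}x\xi_0$ for $x\in D$. So a $C$-module is a $D$-module $N$ together with the $D$-linear map
$$\phi(n)=\sqrt{-1}\,(-1)^{|n|}n\xi_0,$$
subject to $\phi^2=z$. By Theorem \ref{thm:twisted}(2), the maximal Cohen-Macaulay $C$-modules are the matrix factorizations. The projective $C$-modules are the contractible ones. Hence $\umcm C\cong\uMF(D,z)$.

(2) Since $H$ is a full matrix algebra, $D=H\otimes_\kk\Lambda$ as graded algebras. By Lemma \ref{lem:D}, $\Lambda$ is noetherian and has the Hilbert series of $A$. The parity automorphism of $H$ is conjugation by an involution, so $H$ has an even idempotent $e$ of rank one. The functor $N\mapsto Ne$ is an equivalence $\gr D\to\gr\Lambda$ compatible with shifts and with $z$. Thus $\Lambda$ has global dimension $d$ and $\uMF(D,z)\cong\uMF(\Lambda,z)$. Finally, on either side,
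$$H\otimes_\kk\uExt^i_\Lambda(\kk,\Lambda)\cong\uExt_D^i(H,D)\cong\uExt_A^i(\kk,D).$$
As $D$ is free of rank $\dim H$ over $A$, we get $\dim\uExt^i_\Lambda(\kk,\Lambda)=\dim\uExt^i_A(\kk,A)$.

(3) In this case $\Lambda\cong eDe=eHeA=eA\cong A$.
\end{proof}

\subsection{Double Ore extensions}
A double Ore extension $B=A_P[y_1,y_2;\sigma,\delta,\tau]$ \cite{ZZ} is generated by $A$, $y_1$ and $y_2$, with
\begin{gather*}
y_2y_1=p_{12}y_1y_2+p_{11}y_1^2+\tau_1y_1+\tau_2y_2+\tau_0,\\
y_ia=\sigma_{i1}(a)y_1+\sigma_{i2}(a)y_2+\delta_i(a)\qquad(a\in A),
\end{gather*}
where $p_{12}\neq0$ and $\tau_j\in A$. The monomials $y_1^iy_2^j$ form a left $A$-basis, the monomials $y_2^jy_1^i$ form a right $A$-basis, and
$$F_1:=A+Ay_1+Ay_2=A+y_1A+y_2A.$$
Filter $B$ by the powers of $F_1$. Then $\bar B=A_P[y_1,y_2;\sigma]$ is a twisted tensor product of $A$ and
$$J=\kk\la y_1,y_2\ra/(y_2y_1-p_{12}y_1y_2-p_{11}y_1^2).$$
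This $J$ is a noetherian Koszul Artin-Schelter regular domain with $\dim J_i=i+1$.

\begin{proposition}\label{prop:noeth}
Let $B$ be a double Ore extension of any noetherian algebra $A$. If $B$ has a central element in $F_2$ whose symbol $h$ is a nonzero element of $J_2$, then $\bar B$ and $B$ are noetherian.
\end{proposition}
\begin{proof}
By (F2) it suffices to prove that $\bar T=\bar B/(h)$ is noetherian. The lifts of $h$ to $W\otimes_\kk W$ form a line in the direction of the relation of $J$, which is a tensor of rank two. So at most two lifts have rank one, and we can choose $0\neq y\in W$ with $h\notin yW\cup Wy$.

Put $\bar J=J/(h)$. Then $\dim\bar J_i=2$ for $i\geq1$, and $y\bar J_1=\bar J_2=\bar J_1y$. Since $\bar J$ is generated in weight $1$, left and right multiplication by $y$ are bijections $\bar J_i\to\bar J_{i+1}$ for $i\geq1$. Now $\bar T_i=A\otimes_\kk\bar J_i=\bar J_i\otimes_\kk A$. Hence $y$ is regular in $\bar T$, and
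$$y^k\bar T_{\geq1}=\bar T_{\geq k+1}=\bar T_{\geq1}y^k.$$
It follows that the powers of $y$ form an Ore set. The localization $Q=\bar T[y^{-1}]$ satisfies $Q_i=\bar T_i$ for $i\geq1$, and $Q_0=\bar T_1y^{-1}=y^{-1}\bar T_1$. So $Q_0$ is finite over $A$ on both sides, and the skew polynomial ring $Q_{\geq0}=\bigoplus_iQ_0y^i$ is noetherian. It is also finite over $\bar T=A\oplus Q_{\geq1}$.

Let $I$ be a right ideal of $\bar T$. Then $IQ_{\geq1}\subseteq I\subseteq IQ_{\geq0}$. The outer terms are right ideals of $Q_{\geq0}$, so they are finite over $\bar T$. Their quotient is killed by $Q_{\geq1}$, so it is a finite $A$-module. Therefore $I$ is finitely generated. Left ideals are treated in the same way.
\end{proof}

Let $f=z+y_1^2+y_2^2$ be central. Then $y_1^2+y_2^2$ is central in $J$, so $P=\{1,0\}$ or $P=\{-1,p_{11}\}$ \cite[Lemma 3.5]{LSW}. Let $\xi_0,\xi_1,\xi_2$ be dual to the left basis $1,y_1,y_2$ of $F_1$. By \eqref{eq:square}, $C$ is generated over $A$ by these three odd elements, with the following relations, where $a\in A$ and $j=1,2$:
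\begin{equation}\label{eq:pres}
\begin{gathered}
a\xi_j=\xi_1\sigma_{1j}(a)+\xi_2\sigma_{2j}(a),\qquad a\xi_0=\xi_0a+\xi_1\delta_1(a)+\xi_2\delta_2(a),\\
\xi_1^2=1-p_{11}\xi_1\xi_2,\qquad\xi_2^2=1,\qquad\xi_2\xi_1=-p_{12}\xi_1\xi_2,\\
\xi_0\xi_j+\xi_j\xi_0=-\xi_1\xi_2\tau_j,\qquad\xi_0^2=z-\xi_1\xi_2\tau_0.
\end{gathered}
\end{equation}
The algebra $\Sigma$ has the right $A$-basis $1,\xi_1\xi_2,\xi_0\xi_1,\xi_0\xi_2$, and the first two of these elements span $\Sigma'$.

\begin{theorem}\label{thm:double}
Under the hypotheses of Theorem \ref{A}, $B$ is noetherian and the conclusion of Theorem \ref{thm:twisted}(1) holds for the algebra \eqref{eq:pres}. If $p_{11}\neq\pm2\sqrt{-1}$, so does the conclusion of Theorem \ref{thm:twisted}(2).
\end{theorem}
\begin{proof}
By Proposition \ref{prop:noeth}, it remains only to decide when $H$ is semisimple. The even part of $H$ has the basis $1,\ \xi_1\xi_2+p_{11}/2$, and the square of the second element is $\Delta=p_{11}^2/4-p_{12}$. By (F3), $H$ is semisimple if and only if $\Delta\neq0$, that is, $p_{11}\neq\pm2\sqrt{-1}$.
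\end{proof}

If $P=\{1,0\}$, then $H\cong M_2(\kk)$, so Theorem \ref{thm:period}(2) applies whenever $B$ is trimmed. The pair $(\Lambda,z)$ can differ from $(A,z)$.

\begin{example}\label{ex}
Let $A=\kk_{-1}[x_1,x_2]$ with $\deg x_i=1$. Let $B$ be the Ore extension of $A[y_1]$ in which $y_1$ is central and
$$y_2x_1=x_1y_2+2x_2y_1,\qquad y_2x_2=-x_2y_2.$$
Thus $B=A_{\{1,0\}}[y_1,y_2;\sigma]$, where
$$\sigma(x_1)=\begin{pmatrix}x_1&0\\2x_2&x_1\end{pmatrix},\qquad\sigma(x_2)=\begin{pmatrix}x_2&0\\0&-x_2\end{pmatrix}.$$
The squares of all four generators are central. Let $q$ be any binary form of degree $m$, and take $z=q(x_1^2,x_2^2)$ and $\deg y_i=m$.

By \eqref{eq:pres}, the even element $u=x_1+\xi_1\xi_2x_2$ and the odd element $v=\xi_1x_2$ commute with $H$. Since $x_1=u+\xi_2v$ and $x_2=\xi_1v$, they generate $\Lambda$, and the relation of $A$ becomes $uv+vu=0$. The Hilbert series shows that $\Lambda=\kk_{-1}[u,v]$. As $x_1^2=u^2+v^2$ and $x_2^2=v^2$, we obtain
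$$\umcm B/\big(q(x_1^2,x_2^2)+y_1^2+y_2^2\big)\cong\uMF\big(\kk_{-1}[u,v],\,q(u^2+v^2,v^2)\big).$$
\end{example}

\section{Noncommutative graded isolated singularities}

For a locally finite noetherian graded algebra $X$, let $\qgr X$ be the quotient of $\gr X$ by the finite dimensional modules. Following \cite{Ue}, $X$ is a \emph{noncommutative graded isolated singularity} if $\qgr X$ has finite global dimension. We say for short that $X$ is \emph{isolated}.

\begin{proposition}\label{prop:iso}
Under the hypotheses of Theorem \ref{A}, suppose that $p_{11}\neq\pm2\sqrt{-1}$. Then $S=B/(f)$ is isolated if and only if $\Sigma$ is.
\end{proposition}
\begin{proof}
Let $X$ be $S$ or $\Sigma$. We first note that $\Ext^i_{\qgr X}(X,-)=0$ for $i\gg0$. This holds for all noetherian Artin-Schelter Gorenstein algebras \cite[Section 4]{YZ}. So it holds for $A$, and for $S$ because $B$ is Artin-Schelter regular \cite[Theorem 0.2]{ZZ}. It passes from $A$ to $\Sigma$ by the adjunction between induction and restriction, which are exact and preserve finite dimensional modules.

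We claim that $X$ is isolated if and only if the objects $X(j)$ generate $\Db(\qgr X)$ as a thick subcategory. If $X$ is isolated, each object of $\qgr X$ is a direct summand of a long enough truncation of a free resolution. Conversely, if the $X(j)$ generate, each nonzero $Y\in\qgr X$ has finite projective dimension $p$. The functor $\Ext^p(Y,-)$ is right exact, so it is nonzero on some $X(j)$. By \cite[Proposition 7.2]{AZ},
$$\Ext^p_{\qgr X}(Y,X(j))=\varinjlim_n\Ext^p_{\gr X}(Y_{\geq n},X(j)).$$
So $p$ is at most the injective dimension of $X$, and the claim follows. Equivalently, $X$ is isolated if and only if the finite dimensional modules generate $\Dsg(X)$.

Let $L=\kk[t]\in\gr T$ be the Rees module of the $S$-module $\kk$. Then $\Tor_p^R(L,A)=\Tor_p^{\bar B}(\kk,A)=\kk\otimes\bar K_p$ has weight $p$. By \eqref{eq:vanish} and Theorem \ref{thm:BEH}, $L\cong\Phi(N)$ in $\Dsg(T)$, where
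$$N=\mathrm H^0\mathcal H(L)=\{\phi\in\Hom_A(C,\kk):\phi(C\xi_0)=0\}=(C/C_{>0})^*=H^*.$$
Since $H$ is semisimple, every simple object of $\gr C$ is a summand of a shift of $H^*$. The shift by $\mu$ corresponds to $[1]$ in $\Dsg(S)$, by the exact sequence in the density part of the proof of Theorem \ref{thm:BEH}. So the equivalence $\Dsg(\Sigma)\cong\Dsg(S)$ matches the thick subcategories generated by finite dimensional modules.
\end{proof}

For the rest of the paper we are in the setting of \cite{LSW}, with no restriction on $p_{11}$. Thus $A$ is Koszul, $m=1$, $z\in A_2$ is regular, $B$ is trimmed, and $f=z+y_1^2+y_2^2$ is central. Then $B$ is Koszul Artin-Schelter regular \cite[Section 3]{LSW}, and it is noetherian by Proposition \ref{prop:noeth}. Put
$$V=A_1,\qquad E=C_{A^!}(z),\qquad\widetilde E=C_{B^!}(f).$$
By \cite[Theorems 0.1 and 0.2]{HY}, $E$ is a strongly $\Z_2$-graded Frobenius algebra, $\umcm A/(z)\cong\Db(\module E_\ev)$, and $A/(z)$ is isolated if and only if $E$ is semisimple. The same holds for $\widetilde E$ and $B/(f)$. Graded and ungraded semisimplicity agree here by (F3).

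The relations of $\widetilde E$ are those of $E$, those of $C_{J^!}(h)$, and the mixed relations of $B^!$. The mixed relations of $B$ form the graph of a bijection $W\otimes_\kk V\to V\otimes_\kk W$. So those of $B^!$ also form such a graph, and $V^*W^*=W^*V^*$ in $\widetilde E$. As $\dim\widetilde E=4\dim E$, multiplication identifies $\widetilde E$ with the tensor product of the spaces $E$ and $C_{J^!}(h)$, in either order.

Put $\zeta=y_1^*y_2^*+p_{11}/2$. Then $\zeta^2=\Delta$ and $W^*W^*=\kk\oplus\kk\zeta$. The algebra $\widetilde E$ is strongly graded by parity in the variables $y_i^*$, and its even part for this grading is
$$\Gamma=E\oplus E\zeta=E\oplus\zeta E.$$
Hence there are an automorphism $g$ of $E$ and a $g$-derivation $\theta$ with
\begin{equation}\label{eq:gtheta}
\zeta a=g(a)\zeta+\theta(a)\qquad(a\in E).
\end{equation}
Both preserve $V^*$, and so they preserve the filtration $E_{\leq p}$ by length. The product of $\Gamma$ is
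\begin{equation}\label{eq:prod}
(a+b\zeta)(u+v\zeta)=\big(au+b\theta(u)+\Delta bg(v)\big)+\big(av+bg(u)+b\theta(v)\big)\zeta.
\end{equation}

Let $\lambda:E\to\kk$ be a linear form with kernel $E_{\leq d-1}$. The pairing $\lambda(ab)$ is nondegenerate, since the associated graded algebra $A^!$ is Frobenius. Write $L_a$ for left multiplication by $a$. The \emph{Euler element} $\omega\in E$ is defined by
\begin{equation}\label{eq:euler}
\Tr(L_a)=\lambda(a\omega)\qquad(a\in E).
\end{equation}
In characteristic $0$, a finite dimensional algebra is semisimple exactly when its trace form is nondegenerate. So a Frobenius algebra is semisimple exactly when its Euler element is invertible. For commutative algebras this is the criterion of Abrams \cite{Ab}.

\begin{lemma}\label{lem:euler}
Put $\omega'=\theta(\omega)$. There is $c\in\kk^\times$ such that
\begin{enumerate}
\item $g\theta=-\theta g$, $\lambda g=c\lambda$, $\lambda\theta=0$ and $\Delta c^2=\Delta$;
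\item $g(\omega)=c\omega$, $g(\omega')=-c\omega'$ and $\theta(\omega')=0$;
\item $2\Tr(L_a\theta)=\lambda(a\omega')$ for all $a\in E$;
\item $\omega'\omega+c\,\omega\omega'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Expanding $\zeta^2a=\Delta a$ gives $g\theta+\theta g=0$ and $\theta^2=\Delta(1-g^2)$. The maps $g$ and $\theta$ act by scalars on the line $E/E_{\leq d-1}$. Let $c$ be the scalar of $g$. The first identity forces the scalar of $\theta$ to vanish, and the second then gives $\Delta c^2=\Delta$.

(2) The function $a\mapsto\Tr(L_a)$ is invariant under automorphisms. Thus $\lambda(g(a)g(\omega))=c\Tr(L_a)=c\lambda(g(a)\omega)$, and $g(\omega)=c\omega$. The other two formulas follow from (1) and $\theta^2=\Delta(1-g^2)$.

(3) Put $t(a)=\Tr(L_a\theta)$. Conjugation by $g$ gives $t(g(a))=-t(a)$. Taking traces in
\begin{equation}\label{eq:Leib}
\theta L_a=L_{g(a)}\theta+L_{\theta(a)}
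\end{equation}
yields $\lambda(\theta(a)\omega)=-2t(g(a))$. On the other hand,
$$0=\lambda\theta(a\omega)=\lambda(\theta(a)\omega)+\lambda(g(a)\omega').$$
So $2t(g(a))=\lambda(g(a)\omega')$ for all $a$.

(4) Take $a=\omega$ in \eqref{eq:Leib}, multiply on the left by $L_b$, and take traces. By (3),
$$\lambda(\omega b\omega')=c\lambda(b\omega\omega')+2\lambda(b\omega'\omega).$$
Let $\nu$ be the Nakayama automorphism, defined by $\lambda(yx)=\lambda(\nu(x)y)$. Then $\lambda(\omega x)=\Tr(L_{\nu(x)})=\Tr(L_x)=\lambda(x\omega)$. So the left-hand side above equals $\lambda(b\omega'\omega)$. Since $b$ is arbitrary, (4) follows.
\end{proof}

\begin{theorem}\label{thm:criterion}
The algebra $A/(z)$ is isolated if and only if $\omega$ is invertible. The algebra $B/(f)$ is isolated if and only if $\theta(\omega)^2+4\Delta\,\omega\,g(\omega)$ is invertible in $E$.
\end{theorem}
\begin{proof}
The first assertion was explained above. By (F3), $B/(f)$ is isolated if and only if $\Gamma$ is semisimple. Put $\lambda_\Gamma(a+b\zeta)=\lambda(b)$. By \eqref{eq:prod},
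$$\lambda_\Gamma\big((a+b\zeta)(u+v\zeta)\big)=\lambda\big(av+b(g(u)+\theta(v))\big),$$
so $\lambda_\Gamma$ is a Frobenius form. Again by \eqref{eq:prod}, both diagonal blocks of left multiplication by $a+b\zeta$ on $E\oplus E\zeta$ equal $L_a+L_b\theta$. By Lemma \ref{lem:euler}(3), its trace is $\lambda(2a\omega+b\omega')$.

The Euler element $\Omega=u+v\zeta$ of $\Gamma$ therefore satisfies $v=2\omega$ and $g(u)+\theta(v)=\omega'$. So $\Omega=c^{-1}\omega'+2\omega\zeta$. By \eqref{eq:prod} and Lemma \ref{lem:euler},
\begin{align*}
\Omega^2&=c^{-2}\omega'^2+4\Delta\,\omega g(\omega)+2c^{-1}(\omega'\omega+c\,\omega\omega')\zeta\\
&=c^{-2}\big(\omega'^2+4\Delta\,\omega g(\omega)\big).
\end{align*}
Finally, an element of $E$ is invertible in the finite dimensional algebra $\Gamma$ if and only if it is invertible in $E$.
\end{proof}

In particular, if $\theta=0$, then $B/(f)$ is isolated if and only if $\Delta\neq0$ and $A/(z)$ is isolated. In general, the next theorem limits how far apart the two hypersurfaces can be. Algebras with radical square zero arise in a similar way in Cibils' work on duplicates of finite sets \cite{Ci}.

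\begin{theorem}\label{thm:radical}
If $A/(z)$ is isolated, then $(\rad\widetilde E)^2=0$. If $B/(f)$ is isolated, then $(\rad E)^2=0$. In either case, the stable category of the other hypersurface is a finite product of categories of the forms $\Db(\module\kk)$ and $\Db(\module N_r)$.
\end{theorem}
\begin{proof}
Let $X\subseteq Y$ be finite dimensional algebras with $X$ semisimple. Suppose that $Y=X+X\eta$, and that $\eta x-\gamma(x)\eta\in X$ for all $x\in X$, where $\gamma$ is an automorphism of $X$. We claim that $(\rad Y)^2=0$. For a primitive central idempotent $e$ of $X$, the $X$-bimodule $eX$ is simple and $eY/eX$ is simple or zero. If $e(\rad Y)^2\neq0$, then $eY\supsetneq e\rad Y\supsetneq e(\rad Y)^2\supsetneq0$ is a chain of $X$-bimodules of length three, which is impossible. This proves the claim.

If $E$ is semisimple, apply the claim to $E\subseteq\Gamma$ and use (F3).

Suppose that $\Gamma$ is semisimple. Let $Y\cong M_2(E^{\mathrm{op}})$ be the algebra of left $E$-linear endomorphisms of $\Gamma$. Let $X\cong\Gamma^{\mathrm{op}}$ consist of the right multiplications $r_y$, and put $\eta(a+b\zeta)=b$. Evaluation at $1$ and $\zeta$ shows that $Y=X+X\eta$. Since $g\theta=-\theta g$, the map $\gamma(a+b\zeta)=g(a)-g(b)\zeta$ is an automorphism of $\Gamma$. Formula \eqref{eq:prod} gives $\eta r_y=r_{\gamma(y)}\eta+r_{\eta(y)}$. By the claim $(\rad Y)^2=0$, so $(\rad E)^2=0$.

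In either case, the even part of the other Clifford deformation is self-injective with radical square zero. Its indecomposable projective modules, on both sides, have simple socle, so their radicals are simple or zero. A simple projective module is injective and forms a block. Thus each component of the quiver is an isolated vertex or an oriented cycle. The last assertion now follows from the equivalence of \cite{HY}.
\end{proof}

\begin{proposition}\label{prop:ex}
In Example \ref{ex} take $m=1$ and $z=ax_1^2+bx_2^2\neq0$, with $a,b\in\kk$. Then $A/(z)$ is isolated if and only if $ab\neq0$, and $B/(f)$ is isolated if and only if $a(a+b)\neq0$. Consequently,
\begin{enumerate}
\item for $P=\{1,0\}$, either of $A/(z)$ and $B/(f)$ can be isolated while the other is not;
\item there is a trimmed double Ore extension with $P=\{-1,2\sqrt{-1}\}$ for which $B/(f)$ is isolated.
\end{enumerate}
\end{proposition}
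\begin{proof}
Here $E=\kk[x_1^*,x_2^*]/((x_1^*)^2-a,(x_2^*)^2-b)$. If $\lambda(x_1^*x_2^*)=1$, then $\omega=4x_1^*x_2^*$. The mixed relations are
$$x_1^*y_i^*+y_i^*x_1^*=0,\qquad x_2^*y_2^*=y_2^*x_2^*,\qquad x_2^*y_1^*+y_1^*x_2^*+2y_2^*x_1^*=0.$$
With $\zeta=y_1^*y_2^*$ they give $\zeta x_1^*=x_1^*\zeta$ and $\zeta x_2^*=-x_2^*\zeta+2x_1^*$. Hence $g(\omega)=-\omega$ and $\theta(\omega)=8a$. Since $\omega^2=16ab$ and $\Delta=-1$, we get
$$\theta(\omega)^2+4\Delta\,\omega g(\omega)=64a(a+b).$$
The first assertion follows from Theorem \ref{thm:criterion}. For (1), take $(a,b)=(1,-1)$ and $(a,b)=(1,0)$.

For (2), take $(a,b)=(1,0)$ and exchange the roles of the two pairs of variables. Put $Y_1=x_2$ and $Y_2=x_1+\sqrt{-1}\,x_2$. Then
$$Y_2Y_1=-Y_1Y_2+2\sqrt{-1}\,Y_1^2,\qquad Y_1^2+Y_2^2=x_1^2.$$
Since $VW=WV$ and $B=A\otimes_\kk J=J\otimes_\kk A$, the algebra $B$ is a trimmed double Ore extension of $\kk[y_1,y_2]$ in the variables $Y_1,Y_2$. Moreover $f=(y_1^2+y_2^2)+Y_1^2+Y_2^2$.
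\end{proof}

\begin{remark}
Part (2) contradicts Proposition 5.1 of the arXiv version of \cite{LSW}. That proposition rests on Lemma 3.4(4) there, which bounds the global dimension of a subalgebra by that of an algebra free over it. Such a bound requires the subalgebra to have finite global dimension, as $\kk[x]/(x^2)\subseteq M_2(\kk)$ shows. Theorems 0.1 and 0.2 of \cite{LSW} do not use this bound.
\end{remark}

\end{document}
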